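# Two-sided network bounds on electronic conduction in amorphous copper-doped alumina

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of amorphous copper-doped alumina (a-Al₂O₃:Cu) suggest that the connectivity of the Cu atoms controls its conductivity. We prove a quantitative version of this statement for one-electron Hamiltonians with local dephasing, using a current-conserving form of the Kubo-Greenwood formula. The conductivity lies between two explicit multiples of that of a classical resistor network, whatever the size or geometry of the structure. When the nodes are atoms, the constants are optimal, and the percolation threshold and exponent are classical at any nonzero dephasing. When the nodes are clusters, the resistors are products of local densities of states, and the bounds extend to strong contacts. We also construct a nonnegative conduction map that bounds the response to level shifts atom by atom, which gives a sharp limit on the fluctuations these shifts can produce. All results are analytic.

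## I. Introduction

Conducting bridge memories store information by making and breaking a metallic path through an insulator [1]. For Cu in alumina, Subedi, Prasai, Kozicki and Drabold [2] generated 200-atom *ab initio* models in which Cu clusters and fills the host gap with states. They applied the space-projected conductivity (SPC) [3] to two thermal snapshots whose conductivities differ by about $10^4$, and concluded that Cu connectivity determines the conduction. They gave no formula or bound relating the two.

Later work has refined the maps. The Hindley-Mott estimate $\sigma\propto N^2(E_F)$ [4] has been projected into space [5] and averaged over trajectories [6]. The averaged form needs a calibration constant and is intended mainly for homogeneous systems. Drabold and Ugwumadu [7] recently obtained the exact derivative of the Kubo-Greenwood conductivity with respect to the Hamiltonian. They found that the SPC is often negative, and that the existing maps locate the sensitive atoms only in part.

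Resistor networks have a longer history. They describe tunnelling and hopping [8,9] and, after ensemble averaging, granular metals [10]. Dephasing probes turn a quantum conductor into an exact network [11], but each resistor then depends on the Green function of the whole sample. This network is known to simplify at strong dephasing [12] and when it is fixed by a band projector [13]. Percolation with dephasing has been studied numerically [14]. We know of no two-sided comparison with a locally computable network that holds for arbitrary structures at arbitrary dephasing.

In this paper we prove such comparisons for networks of atoms (Theorem 1) and of clusters (Theorem 2). The second is our main result. It is an $N^2$ law that includes connectivity, needs no calibration and comes with error bounds. Theorems 3 and 4 treat thermal fluctuations.

Section II defines the model and the conductivity. Section III gives the topological, electronic and vibrational results, each followed by its derivation. Section IV concludes.

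## II. Formulation

### A. Model definition

Let $H$ be a real symmetric, exponentially decaying Hamiltonian in an orthonormal localized basis, such as a Kohn-Sham Hamiltonian for one snapshot. We divide the atoms into an active set $\mathrm M$ and a host $\mathrm O$. The active set contains the Cu and any other atoms that carry gap states. For $E$ outside the spectrum of $H_{\rm OO}$, the host is eliminated exactly:

$$h=H_{\rm MM}+H_{\rm MO}(E-H_{\rm OO})^{-1}H_{\rm OM}. \tag{1}$$

The block $h_{xy}$ between atoms $x$ and $y$ includes tunnelling through the oxide. Each active orbital $i$ has a dephasing half-width $\gamma_i>0$, and $\gamma$ denotes the diagonal matrix of these widths. We set

$$G=(E-h+i\gamma)^{-1},\qquad A=\tfrac i2(G-G^\dagger)=G\gamma G^\dagger=G^\dagger\gamma G,$$

$$S=1-2i\gamma^{1/2}G\gamma^{1/2}. \tag{2}$$

The matrix $A/\pi$ is the broadened spectral density. The matrix $S$ is symmetric. It is also unitary, since it equals $(X-i)(X+i)^{-1}$ with $X=\gamma^{-1/2}(E-h)\gamma^{-1/2}$.

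A potential $u$ assigns a real number to each active atom. We treat two geometries together:

- In a finite device, $u=1$ on one set of atoms and $u=0$ on another. These sets are the electrodes.
- In a periodically repeated supercell, $u_x=\mathbf e\cdot\mathbf r_x+\phi_x$, with $\mathbf e$ a unit vector and $\phi$ periodic.

Such potentials are called admissible. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert-Schmidt norm, so that $\|LYR\|_2\le\|L\|\|Y\|_2\|R\|$. In the periodic case, traces, sums and $\|\cdot\|_2^2$ are taken per cell. Commutators with $u$ are then periodic matrices and obey the product rule.

### B. Spatial projection of a current-conserving conductivity

The transmission between distinct atoms is $T_{xy}=\|S_{xy}\|_2^2$. We define

$$Q(u)=\tfrac12\sum_{x,y}T_{xy}(u_x-u_y)^2=\tfrac12\|[S,u]\|_2^2,\qquad \sigma=\min_{u\ \rm admissible}Q(u). \tag{3}$$

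At the minimum, $\sum_yT_{xy}(u_x-u_y)=0$ at every atom outside the electrodes. Current is therefore conserved, and $\sigma$ is the dephasing-probe conductance of Ref. [11]. Its unit is $e^2/\pi\hbar$, divided by the cell volume in the periodic case. Our bounds hold at each $E$, so they can be integrated against the Fermi window within the host gap.

With $J=[h,u]$ we have $[G,u]=GJG$, and hence

$$Q(u)=2\|\gamma^{1/2}GJG\gamma^{1/2}\|_2^2=2\,{\rm tr}(J^\dagger AJA). \tag{4}$$

The same identity holds with $H$ and its full resolvent, because only the active block enters Eq. (3). For $u=\mathbf e\cdot\mathbf r$, it is the Kubo-Greenwood formula with $A/\pi$ as the broadened delta function. Apart from the line shape, that formula is thus the value of $Q$ at one trial potential.

The minimization is essential for questions of connectivity. Consider an array of uncoupled dimers with bond vector $\mathbf b$, both levels at $E$, and hopping $t=\gamma$. Each has $T=4\gamma^2t^2/(\gamma^2+t^2)^2=1$. The uniform field gives $(\mathbf e\cdot\mathbf b)^2$ per dimer, although nothing is connected and $\sigma=0$.

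At the minimizing potential we define the conduction map

$$\zeta(x)=\tfrac12\sum_yT_{xy}(u_x-u_y)^2. \tag{5}$$

It is nonnegative, sums to $\sigma$, and involves no choice of eigenvectors.

## III. Results

### A. Bonding and topology

Place a resistor of conductance $\|h_{xy}\|_2^2$ between each pair of active atoms. This network has dissipation $Q_h(u)=\frac12\|J\|_2^2$, whose minimum over admissible $u$ we call $\sigma_h$.

**Theorem 1.** *If all widths equal $\gamma$ and $\|E-h\|\le W$, then*

$$\frac{4\gamma^2}{(W^2+\gamma^2)^2}\,\sigma_h\ \le\ \sigma\ \le\ \frac4{\gamma^2}\,\sigma_h. \tag{6}$$

*Neither constant can be improved.*

*Proof.* Equation (4) gives $Q=2\gamma^2\|GJG\|_2^2$. The singular values of $G$ lie between $(W^2+\gamma^2)^{-1/2}$ and $\gamma^{-1}$. The inequalities therefore hold between $Q(u)$ and $Q_h(u)$ for every $u$, and hence between their minima.

For two atoms with equal levels $\epsilon$ and hopping $t\to0$, the ratio $\sigma/\sigma_h$ tends to $4\gamma^2/[(E-\epsilon)^2+\gamma^2]^2$. The choices $|E-\epsilon|\to W$ and $\epsilon=E$ give the two constants. ∎

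The bounds are relative, so they remain informative however small $\sigma$ is. Two consequences follow.

First, let Cu occupy sites of a square or cubic lattice with any statistics. Take bounded levels and nearest-neighbor hoppings bounded above and away from zero, and neglect longer tunnelling. The conductance of every sample is then within fixed factors of that of the same sample built from unit resistors. For every $E$ and every $\gamma>0$, the two problems have the same conduction threshold, and the same critical exponent whenever it exists. For independent occupation, this threshold is the geometric one [15].

Second, consider a device with $n$ active atoms. Let $c_*$ be the largest $c$ such that the bonds with $\|h_{xy}\|_2^2\ge c$ join the electrodes. The critical-path argument [9] gives

$$c_*/(n-1)\le\sigma_h\le n^2c_*/4.$$

For the lower bound, keep one such path. For the upper bound, set $u=1$ on the atoms reached from the source by bonds stronger than $c_*$, and $u=0$ elsewhere. By Eq. (6), the weakest link of the best path fixes $\ln\sigma$ to within $O(\ln n+\ln(1+W/\gamma))$. Interference elsewhere in the sample cannot change this.

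### B. Electronic structure

#### 1. Density of states and the cluster network

The constants in Eq. (6) are far apart when $\gamma\ll W$. They must be, since single atoms can be far off resonance. Clusters whose levels fill the gap allow much tighter bounds.

Partition the active atoms into finite clusters $\alpha$. The partition is periodic in the periodic geometry. In a device, each cluster lies within one electrode or outside both. Write $h=h_0+V$, where $V$ contains the hopping between clusters, and let $G_0,A_0,S_0$ refer to $h_0$. The widths may now vary between orbitals.

Let $N_\alpha$ be the block of $A_0/\pi$ on cluster $\alpha$, that is, the local density of states matrix of the isolated cluster. Join the clusters by conductances

$$b_{\alpha\beta}=4\pi^2\,{\rm tr}(N_\alpha V_{\alpha\beta}N_\beta V_{\beta\alpha}). \tag{7}$$

This is Bardeen's expression [8], which we use here at any contact strength. For a potential $\bar u$ that is constant on each cluster, let $Q_N(\bar u)$ be the dissipation of this network. Let $\sigma_N$ be its admissible minimum.

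Choose a set of contact orbitals, with projector $P$, such that $V=PVP$. On this set, define

$$g=PG_0P,\qquad a=PA_0P>0,\qquad \hat g=a^{-1/2}ga^{-1/2},\qquad \hat V=a^{1/2}Va^{1/2},$$

$$D=1-\hat V\hat g,\qquad \kappa=\|\hat g\|,\qquad \theta=\|\hat V\hat g\|\le\kappa\|\hat V\|.$$

The number $\kappa\ge1$ compares the contact Green function with its spectral part. It is of order one when the clusters are metallic at their contacts. The number $\theta$ measures the contact strength.

We also need to measure how well a cluster equalizes its own potential. The matrix

$$\Phi=\gamma^{1/2}G_0Pa^{-1/2}$$

is an isometry, since $G_0^\dagger\gamma G_0=A_0$. It describes where an electron entering at a contact is dephased. Let $p_x$ be the trace of $\Phi\Phi^\dagger$ over atom $x$.

Choose any subset of each cluster as its core, let $C$ project onto the cores, and put $\delta=\|(1-C)\Phi\|^2$. Let $r$ be the smallest number such that, for every cluster and every $u$,

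$$\min_c\sum_{x\in\rm core}p_x(u_x-c)^2\ \le\ \frac r2\sum_{x,y\in\rm core}\|(S_0)_{xy}\|_2^2\,(u_x-u_y)^2. \tag{8}$$

Thus $r$ is a dimensionless internal resistance. The numbers $\kappa$, $\delta$ and $r$ are maxima over isolated clusters, and $\|\hat V\|\le\max_\alpha\sum_\beta\|\hat V_{\alpha\beta}\|$. None of them requires solving the connected system.

**Theorem 2.** *The matrix $D$ is invertible and satisfies*

$$\|D\|\le1+\theta,\qquad \|D^{-1}\|\le\kappa,\qquad \|D^{-1}\|\le(1-\theta)^{-1}\ \text{ if }\theta<1. \tag{9}$$

*Put $\varepsilon=\sqrt{8r}\,\min(1,\|D^{-1}\|\|\hat V\|)$. Then*

$$(1-\delta)^2(1-\varepsilon^2)\,\|D\|^{-4}\,\sigma_N\ \le\ \sigma\ \le\ \|D^{-1}\|^4\,\sigma_N. \tag{10}$$

*Proof.* We first bound $D$. We have $\hat g=R-i$ with $R$ real symmetric, and $\hat V$ is real symmetric. For any vector $v$, it follows that $|{\rm Im}\langle\hat gv,Dv\rangle|=\|v\|^2$. Hence $\|v\|\le\kappa\|Dv\|$. The matrix $D$ is finite, at each wave vector in the periodic case, so it is invertible with $\|D^{-1}\|\le\kappa$. The other bounds in Eq. (9) follow from the triangle inequality and the Neumann series.

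Dyson's equation gives

$$S=S_0+S_1,\qquad S_1=-2i\,\Phi\,\hat t\,\Phi^T,\qquad \hat t=D^{-1}\hat V. \tag{11}$$

Since $S$ and $S_0$ are unitary and $\Phi$ is an isometry, $\|\hat t\|\le1$. Therefore $\sqrt{8r}\,\|\hat t\|\le\varepsilon$.

Now let $\bar u$ be constant on clusters. It commutes with $S_0$, $\hat g$ and $\Phi$. Taking its commutator with the identity $\hat t=\hat V+\hat V\hat g\hat t$, and using $1+\hat g\hat t=(D^T)^{-1}$, we obtain

$$[\hat t,\bar u]=D^{-1}[\hat V,\bar u](D^T)^{-1}.$$

Equations (11) and (7) give $Q(\bar u)=2\|[\hat t,\bar u]\|_2^2$ and $Q_N(\bar u)=2\|[\hat V,\bar u]\|_2^2$. Thus

$$\|D\|^{-4}Q_N(\bar u)\le Q(\bar u)\le\|D^{-1}\|^4Q_N(\bar u). \tag{12}$$

Minimizing over $\bar u$ proves the upper bound.

For the lower bound, take any admissible $u$. On each cluster, let $\bar u$ be the minimizing constant in Eq. (8). If that constant is not unique, use the plain cluster mean. Then $\bar u$ is admissible. With $w=u-\bar u$,

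$$C[S,u]C=C[S_0,u]C+C[S_1,\bar u]C+C[S_1,w]C. \tag{13}$$

Call the Hilbert-Schmidt norms of the first two terms $I$ and $F$. The first term has only blocks within clusters, and the second only blocks between clusters, so they are orthogonal.

Equation (8) gives $\|wC\Phi\|_2^2\le rI^2/2$. The third term therefore has norm at most

$$4\|\hat t\|\,\|wC\Phi\|_2\le\varepsilon I.$$

We may assume $\varepsilon<1$, since otherwise there is nothing to prove. Then

$$\sqrt{2Q(u)}\ \ge\ \sqrt{I^2+F^2}-\varepsilon I\ \ge\ \sqrt{1-\varepsilon^2}\,F,$$

where the last step is the Cauchy-Schwarz inequality.

Finally, $\|C\Phi v\|^2\ge(1-\delta)\|v\|^2$ for all $v$. Applying this on both sides of $[\hat t,\bar u]$ gives $F\ge(1-\delta)\sqrt{2Q(\bar u)}$. Hence

$$Q(u)\ge(1-\delta)^2(1-\varepsilon^2)\,Q(\bar u),$$

and Eq. (12) completes the proof. ∎

Neither the number of clusters nor their arrangement appears in the constants of Eq. (10). If the probes of each cluster share one potential, as is usually assumed for granular metals, Eq. (12) applies directly and the factor $(1-\delta)^2(1-\varepsilon^2)$ is absent.

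For weak tunnelling between internally connected clusters, take uniform $\gamma$ and $P=C=1$. Then $\delta=0$, and both $\theta$ and $\|\hat V\|$ are at most $\|V\|/\gamma$. Consequently

$$\sigma/\sigma_N=1+O(\|V\|/\gamma)+O(r\|V\|^2/\gamma^2), \tag{14}$$

with absolute constants. The $N^2$ network is then asymptotically exact, uniformly in the geometry.

#### 2. Clusters that fill the gap uniformly

Reference [2] reports extended Cu states spread almost uniformly across the gap. We show in a solvable model with these two features that Eq. (10) is nearly an equality, even for strong contacts and small $\gamma/W$.

Let each cluster be a copy of the following one. It has $n=2^L$ single-orbital atoms labelled by $x\in\{0,1\}^L$, with uniform width $\gamma$. Its eigenvectors are $\psi_k(x)=(-1)^{k\cdot x}/\sqrt n$. Its levels are $E+\epsilon_k$, with the $\epsilon_k$ independent and uniform on $[-W,W]$. Each cluster has at most $m$ contact atoms, and each of these is joined by hopping $t$ to exactly one contact atom of another cluster. We let $n\to\infty$ at fixed $m,t,\gamma,W$.

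The variables $X_k=(i\gamma-\epsilon_k)^{-1}$ are independent and bounded. They have mean $-ia_0$ and mean square modulus $a_0/\gamma$, where $a_0=W^{-1}\arctan(W/\gamma)<1/\gamma$. The Green function is

$$G_0(x,y)=n^{-1}\sum_k(-1)^{k\cdot(x+y)}X_k.$$

By Hoeffding's inequality [16] and a union bound, with probability tending to one,

$$G_0(x,x)\to-ia_0,\qquad \max_{x\ne y}|G_0(x,y)|^2=O(\ln n/n).$$

Take the core to be the non-contact atoms. Then $\hat g\to-i$ and $\delta\to\gamma a_0$, and $p_x=O(\ln n/n)$ on the core.

The dissipation of the isolated cluster is invariant under translations of $\{0,1\}^L$, so its eigenvectors are the $\psi_q$. For $q\ne0$ the eigenvalues are

$$\mu_q=\frac{2\gamma^2}n\sum_k|X_k-X_{k+q}|^2.$$

Each is an average over $n/2$ independent pairs. By the same inequality they converge, uniformly in $q$, to $\mu=4\gamma a_0(1-\gamma a_0)>0$.

Given $u$ on the core with mean $c$, extend it by the value $c$ to the contact atoms. This adds only $O(\ln n/n)\sum_x(u_x-c)^2$ to the dissipation. The core dissipation is therefore at least $(\mu-o(1))\sum_x(u_x-c)^2$, and $r=O(\ln n/n)$.

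Put $\tau=a_0|t|$. Since $V^2=t^2$ on the contact orbitals, all singular values of $D$ tend to $\sqrt{1+\tau^2}$. Each contact contributes $4\tau^2(1+o(1))$ to Eq. (7). Let $\sigma_1$ be the conductivity of the contact graph built from unit resistors. Theorem 2 gives, simultaneously for all contact graphs,

$$\big[(1-\gamma a_0)^2-o(1)\big]\,\mathcal T\sigma_1\ \le\ \sigma\ \le\ [1+o(1)]\,\mathcal T\sigma_1,\qquad \mathcal T=\frac{4\tau^2}{(1+\tau^2)^2}. \tag{15}$$

Here $\gamma a_0\le\pi\gamma/2W$, so the bounds close in as $\gamma/W$ decreases. At $\tau=1$ each contact carries nearly a full conductance quantum. In this model, gap filling and connectivity together imply metallic conduction.

#### 3. Thermally driven conduction fluctuations

Thermal motion changes both levels and hoppings. We now bound the effect of the levels. Write $z_i=E-h_{ii}+i\gamma_i$, a point in the upper half-plane. The hyperbolic distance there is given by

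$$\cosh d(z,z')=1+\frac{|z-z'|^2}{2\,{\rm Im}z\,{\rm Im}z'}.$$

This metric is a standard tool in Green function recursions [17].

**Theorem 3.** *Fix the off-diagonal elements of $h$. An infinitesimal change of the levels and widths satisfies*

$$|{\rm d}\sigma|\le2\sum_x\zeta(x)\max_{i\in x}\frac{|{\rm d}z_i|}{\gamma_i}. \tag{16}$$

*A finite change with $d(z_i,z_i')\le d$ for all $i$ satisfies*

$$e^{-2d}\sigma\le\sigma'\le e^{2d}\sigma. \tag{17}$$

*The factor 2 is optimal in both.*

*Proof.* By Eq. (4), $Q(u)=0$ exactly when $[h,u]=0$. This null space does not depend on the $z_i$. The minimum $\sigma$ is therefore smooth in the $z_i$, and ${\rm d}\sigma={\rm d}Q$ at the fixed minimizer.

Let $\xi$ be the diagonal matrix with entries ${\rm d}z_i/\gamma_i$, and write $\xi=s+is'$. For $B=\gamma^{1/2}G\gamma^{1/2}$ we have

$${\rm d}B=\tfrac12(s'B+Bs')-B\xi B.$$

Substituting $B=i(S-1)/2$ gives

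$${\rm d}S=\tfrac i2\,(sS+Ss-S\xi S-\xi^*).$$

With $Y=[S,u]$, it follows that

$${\rm d}Y=\tfrac i2\,(sY+Ys-Y\xi S-S\xi Y).$$

The terms containing $s$ alone do not contribute to ${\rm d}Q={\rm Re\,tr}(Y^\dagger{\rm d}Y)$. Unitarity gives $SY^\dagger=YS^\dagger$ and $Y^\dagger S=S^\dagger Y$, so the other two terms contribute equally:

$${\rm d}\sigma={\rm Im\,tr}(\xi\,YS^\dagger Y). \tag{18}$$

Let $\Pi_x$ project onto atom $x$. Then $\|\Pi_xY\|_2^2=\|Y\Pi_x\|_2^2=2\zeta(x)$, and the Cauchy-Schwarz inequality gives Eq. (16).

Since $\sum_x\zeta(x)=\sigma$, we obtain $|{\rm d}\sigma|\le2\sigma\max_i|{\rm d}z_i|/\gamma_i$. Move each $z_i$ along its geodesic at constant speed and integrate. This gives Eq. (17).

For a dimer with $z_1=z_2=z$ and $t\to0$, the conductance is asymptotic to $4t^2({\rm Im}z)^2/|z|^4$. Moving $z$ along the imaginary axis attains both bounds. ∎

A logarithmic slope bound of 2 was noted in Ref. [18] for the special case of two leads on one orbital. Equation (16) holds for any structure and is local. For the conserving conductivity, an atom can be sensitive to a level shift only if it carries a corresponding share of the map $\zeta$. No such bound was obtained for the maps compared in Ref. [7].

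For uniform $\gamma$ and level shifts of at most $\Delta$, Eq. (17) becomes

$$\frac{\sigma'}\sigma\le\left(\frac\Delta{2\gamma}+\sqrt{1+\frac{\Delta^2}{4\gamma^2}}\right)^4, \tag{19}$$

whatever happens to the HOMO-LUMO splitting. As an illustration, take $\gamma=k_BT$ at 1000 K, the energy scale of the broadening in Ref. [2]. Shifts of up to 0.2 eV can change $\sigma$ by at most a factor of 53. A factor of $10^4$ requires $\Delta\ge9.9\gamma\approx0.85$ eV. Any change beyond Eq. (19) must come from the off-diagonal elements of $h$.

Suppose next that $\sigma>0$ and that the levels of each atom shift rigidly. Let the shifts be jointly Gaussian, with covariance matrix of norm at most $\lambda$. The Gaussian Poincaré inequality [16] states that ${\rm Var}f\le\lambda\langle|\nabla f|^2\rangle$. With Eq. (16) it gives

$${\rm Var}(\ln\sigma)\le\frac{4\lambda}{\gamma^2}\Big\langle\sum_x\big[\zeta(x)/\sigma\big]^2\Big\rangle. \tag{20}$$

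The fluctuations are thus bounded by the inverse participation ratio of the conduction map. This is a quantum counterpart of the noise formula for classical resistor networks [19].

### C. Lattice dynamics

So far the widths have been parameters. They can instead be derived from vibrations that modulate each level independently with variance $\lambda$. For classical harmonic motion, $\lambda$ is proportional to temperature.

With one orbital per atom, the elastic self-consistent Born approximation gives the self-energy $\lambda G_{xx}$, so that $\gamma_x=\lambda A_{xx}$. Its ladder vertex correction is the zero-current condition of Sec. II B [20]. We absorb the real part of the self-energy in $h$. Theorems 2 and 3 then apply, and the following bound contains no broadening parameter.

**Theorem 4.** *Suppose that $\gamma_x=\lambda A_{xx}>0$ for all $x$, and that each atom has at most $n_c$ bonds. Then*

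$$\sigma\le8n_c\,\sigma_h/\lambda. \tag{21}$$

*Proof.* Write $J=J_1-J_1^T$, where $J_1$ contains each bond once, in the row of the atom with the larger width. Break ties by any fixed rule, periodic if the structure is. Then $\|J_1\|_2^2=Q_h(u)$. Equation (4) and the triangle inequality give

$$Q(u)\le8\,{\rm tr}(AJ_1AJ_1^T).$$

We have $\gamma^{1/2}A\gamma^{1/2}=BB^\dagger\le1$, so $A\le\gamma^{-1}$. Positivity of $A$ also gives $|A_{yy'}|\le\sqrt{\gamma_y\gamma_{y'}}/\lambda$. Using the first bound on one factor of $A$ and the second on the other,

$${\rm tr}(AJ_1AJ_1^T)\le\frac1\lambda\sum_x\Big(\sum_y|(J_1)_{xy}|\sqrt{\gamma_y/\gamma_x}\Big)^2\le\frac{n_c}\lambda\,Q_h(u).$$

The last step uses $\gamma_y\le\gamma_x$ on the entries of $J_1$. Minimizing over $u$ proves Eq. (21). ∎

Within this approximation, every such Cu network has a resistivity at least linear in temperature, with a coefficient fixed by its bonds.

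## IV. Conclusion

We have turned the observation that Cu connectivity governs conduction in a-Al₂O₃:Cu into two-sided inequalities valid for arbitrary structures. The atomic network fixes the threshold, the critical exponent and the bottleneck. The cluster network gives the magnitude of the conductivity, with explicit errors, from the local densities of states and the contact hoppings. A nonnegative conduction map controls the response to level shifts and the resulting thermal fluctuations.

These results concern one-electron Hamiltonians with dephasing on every active orbital, at energies in the host gap. They do not address Coulomb blockade or the fully coherent limit. The lower bound of Theorem 2 requires $\varepsilon<1$; Theorem 1 needs no such condition. Our $\sigma$ differs from the Gaussian-broadened, uniform-field quantity of Ref. [2], so we do not claim to reproduce its numerical values. We have not evaluated the bounds for those models, although doing so needs only the snapshot Hamiltonian and a choice of widths and clusters.
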